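\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\eff}{\mathbf{eff}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
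\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Numerical exact structures]{Numerical exact structures and degeneration of Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cE'\le\cE$ be exact structures on a $\Hom$-finite category over a finite field. Fang and Gorsky obtained the Hall algebra $\cH(\cE')$ as an associated graded algebra of $\cH(\cE)$ when $\cE$ is admissible and a support condition holds. We treat arbitrary pairs. Such a degeneration, given by a valuation with values in an ordered group, exists if and only if the three terms of a conflation of $\cE$ decide whether it lies in $\cE'$. For countable categories, integer values suffice for all $\cE'$ exactly when $\cE$ is admissible, with no support condition, and real values always suffice for the split structure.

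All exact structures on the module category of a finite-dimensional algebra arise from valuations if and only if the algebra is representation-finite. For the Kronecker quiver we give an exact structure whose Hall algebra is not even in the orbit closure of the Ringel--Hall algebra under graded changes of basis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hall algebras and exact structures}
The Hall algebra $\cH(\cE)$ of an exact category, defined by Ringel \cite{R1} in the abelian case and by Hubery \cite{Hu} in general, has a basis that depends only on the underlying additive category $\cA$. Its multiplication counts conflations. Two exact structures $\cE'\le\cE$ on $\cA$ therefore give two multiplications on one vector space, and one may ask whether $\cH(\cE')$ is a degeneration of $\cH(\cE)$.

For the split structure $\cE'=\cE^{\add}$ this is the PBW theorem of Berenstein and Greenstein \cite{BG}. Building on the work of Fang, Fourier and Reineke \cite{FFR} on Dynkin quivers, Fang and Gorsky \cite{FG} approached the question through \emph{valuations}. These are functions $w\colon\Iso(\cA)\to\NN$ that are additive on direct sums and subadditive on conflations. A valuation filters $\cH(\cE)$, and we say that it \emph{induces} $\cE'$ if the associated graded algebra is $\cH(\cE')$. The main existence theorem \cite[Theorem 4.7]{FG} provides such a valuation under two hypotheses:
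\begin{itemize}
\item[(H1)] $\cE$ is admissible, that is, the defects of its conflations have finite length;
\item[(H2)] each object receives non-zero morphisms from only finitely many indecomposables that are projective for $\cE'$ but not for $\cE$.
\end{itemize}
Hypothesis (H1) excludes the module category of every representation-infinite algebra, and (H2) fails for the split structure already in the setting of the classical Hall algebra. In \cite[Section 1.4]{FG} the authors state their expectation that valuations exist far more generally, and they raise the possibility that the Berenstein--Greenstein degeneration comes from one. We determine how far this expectation is correct.

\subsection{Numerical exact structures}
We allow valuations to take values in any totally ordered abelian group. Call $\cE'$ \emph{numerical} in $\cE$ if no conflation in $\cE\setminus\cE'$ has the same three terms as a conflation in $\cE'$.

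\begin{thmx}[= Theorem \ref{criterion}]\label{A}
For any pair $\cE'\le\cE$ the following are equivalent: $\cE'$ is induced by a valuation; $\cE'$ is numerical in $\cE$; no conflation $A\infl B\defl C$ in $\cE\setminus\cE'$ satisfies $[B]=[A]+[C]$ in $K_0(\cE')$.
\end{thmx}

If these conditions fail, no filtration compatible with the basis of objects leads from $\cH(\cE)$ to $\cH(\cE')$. The numerical structures correspond to the faces of the cone spanned by the classes of conflations (Corollary \ref{faces}). This extends the picture of \cite[Section 5]{FG} beyond additively finite categories.

\subsection{Real and integral valuations}
Call $\cA$ \emph{countable} if $\Iso(\cA)$ is countable. Over a finite field, this holds for finite-dimensional modules over a finitely generated algebra and for coherent sheaves on a projective scheme.

\begin{thmx}[= Proposition \ref{real} and Theorem \ref{integral}]\label{B}
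Let $\cE$ be an exact structure on a countable category $\cA$.
\begin{itemize}
\item[(i)] The split structure is induced by a valuation with values in $\RR_{\ge0}$. So is every substructure obtained by making a class of objects projective.
\item[(ii)] The following are equivalent: $\cE$ is admissible; every $\cE'\le\cE$ is induced by a $\ZZ$-valued valuation; the split structure is induced by a $\ZZ$-valued valuation.
\end{itemize}
\end{thmx}

Thus, for integer degrees, (H2) can be deleted and (H1) cannot. The passage from $\NN$ to $\ZZ$ is unavoidable (Example \ref{classical}). The Berenstein--Greenstein degeneration of a countable category always comes from a real valuation, and it comes from an integral one only in the admissible case.

\subsection{Module categories}
Let $\Lambda$ be a finite-dimensional algebra, and let $\cE^{\max}$ be the abelian structure on $\fmod\Lambda$. Exact structures on $\fmod\Lambda$ have been described through the Ziegler spectrum by Schlegel \cite{Sch} and Sauter \cite{Sau}. Our main result is that non-numerical ones occur as soon as (H1) fails.

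\begin{thmx}[= Theorem \ref{dichotomy}]\label{C}
Every exact structure on $\fmod\Lambda$ is induced by an $\cE^{\max}$-valuation if and only if $\Lambda$ is representation-finite.
\end{thmx}

The proof uses the second Brauer--Thrall theorem \cite{Bau,Bon}. We also deduce from Crawley-Boevey's theory of characters \cite{CB} which structures on $\fmod\Lambda$ are induced by $\NN$-valued valuations, that is, by valuations in the original sense. They are those defined by endofinite modules (Proposition \ref{endofinite}).

\subsection{Orbit closures}
Theorem \ref{C} leaves open whether $\cH(\cE')$ is always a degeneration of $\cH(\cE)$ in a way that does not respect the basis. Both algebras are graded by $K_0(\cE)$. We call $\cH(\cE')$ a \emph{graded degeneration} of $\cH(\cE)$ if its multiplication lies in the Zariski closure of the orbit of $\cH(\cE)$ under all graded changes of basis. This too can fail.

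\begin{thmx}[= Theorem \ref{kronecker} and Corollary \ref{quivers}]\label{D}
The category of representations of the Kronecker quiver has an exact structure whose Hall algebra is not a graded degeneration of $\cH(\cE^{\max})$. A finite connected acyclic quiver $Q$ is Dynkin if and only if $\cH(\cE')$ is a graded degeneration of $\cH(\cE)$ for all pairs $\cE'\le\cE$ on $\rep Q$.
\end{thmx}

\subsection{Structure of the paper}
Sections \ref{S:defects} and \ref{S:Hall} contain background on defects and on filtrations of Hall algebras. Theorems \ref{A} and \ref{B} are proved in Section \ref{S:general}, Theorem \ref{C} in Section \ref{S:modules}, and Theorem \ref{D} in Section \ref{S:orbits}. Section \ref{S:examples} compares the possible groups of values through examples, and Section \ref{S:remarks} records what remains open.

\subsection{Conventions}
The ground field is $k=\mathbb F_q$, and $0\in\NN$. The category $\cA$ is essentially small, $k$-linear, $\Hom$-finite and idempotent complete, hence Krull--Schmidt. All exact structures have finite $\Ext^1$-spaces. An \emph{ordered group} is a totally ordered abelian group. Results of \cite{FG} are numbered as in the arXiv version of May 2020.

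\section{Exact structures and defects}\label{S:defects}

Let $K$ be the split Grothendieck group of $\cA$. It is free on the classes of indecomposables. A conflation $\delta\colon A\infl B\defl C$ of $\cE$ has a class $[\delta]=[A]-[B]+[C]\in K$, and $K_0(\cE)$ is the quotient of $K$ by these classes. The contravariant and covariant \emph{defects} of $\delta$ are
\[
\delta^\sharp=\Coker\bigl(\Hom(-,B)\to\Hom(-,C)\bigr),\qquad
\delta_\sharp=\Coker\bigl(\Hom(B,-)\to\Hom(A,-)\bigr).
\]
The functors $\delta^\sharp$ form a full subcategory $\eff\cE$ of the category $\Mod\cA$ of contravariant additive functors. The following statement rests on the work of Enomoto \cite{E1,E2}.

\begin{theorem}[{\cite[Proposition 2.4, Corollary 2.9]{FG}}]\label{serre}
\leavevmode
\begin{itemize}
\item[(i)] The subcategory $\eff\cE\subseteq\Mod\cA$ is closed under kernels, cokernels, extensions and finitely generated subobjects.
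\item[(ii)] The map $\cS\mapsto\{\delta\in\cE\mid\delta^\sharp\in\cS\}$ is a bijection from the Serre subcategories of $\eff\cE$ to the exact structures $\cE'\le\cE$. Its inverse is $\cE'\mapsto\eff\cE'$.
\end{itemize}
The same holds for covariant defects.
\end{theorem}

In particular, a direct sum of two conflations of $\cE$ lies in $\cE'$ if and only if both summands do. The structure $\cE$ is \emph{admissible} if $\eff\cE$ is a length category.

Suppose that a functor $F$, of either variance, has a finite resolution by the functors represented by $X_0,X_1,\dots,X_n$. We put $\chi(F)=\sum_i(-1)^i[X_i]\in K$. By Schanuel's lemma and the horseshoe lemma, $\chi$ is well defined and additive on short exact sequences of such functors. We have $\chi(\delta^\sharp)=\chi(\delta_\sharp)=[\delta]$. Evaluating the resolution shows that $\chi(F)$ determines $\dim F(Y)$ for all $Y\in\cA$. In particular, the homomorphism $h_Y=\dim\Hom(Y,-)\colon K\to\ZZ$ satisfies
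\begin{equation}\label{hY}
h_Y([\delta])=\dim\delta^\sharp(Y).
\end{equation}

\section{Hall algebras and valuations}\label{S:Hall}

The Hall algebra $\cH(\cE)$ is the $\QQ$-vector space with basis $\Iso(\cA)$ and product
\[
[C]\diamond[A]=\sum_B c^B_{C,A}(\cE)\,[B],\qquad
c^B_{C,A}(\cE)=\frac{|\Ext^1_\cE(C,A)_B|}{|\Hom(C,A)|}.
\]
Here the subscript $B$ selects the extensions with middle term isomorphic to $B$. If $\cE'\le\cE$, then $\Ext^1_{\cE'}(C,A)_B$ is a subset of the finite set $\Ext^1_\cE(C,A)_B$. Hence
\begin{equation}\label{allornothing}
\begin{aligned}
c^B_{C,A}(\cE')=c^B_{C,A}(\cE)&\iff\text{every $A\infl B\defl C$ in $\cE$ lies in $\cE'$},\\
c^B_{C,A}(\cE')=0&\iff\text{no $A\infl B\defl C$ in $\cE$ lies in $\cE'$}.
\end{aligned}
\end{equation}

Let $\Gamma$ be an ordered group, and let $w\colon\Iso(\cA)\to\Gamma$ satisfy $w(B)\le w(A)+w(C)$ for all conflations $A\infl B\defl C$ of $\cE$. The spans of $\{[M]\mid w(M)\le g\}$, for $g\in\Gamma$, form a multiplicative filtration of $\cH(\cE)$. The associated graded algebra $\gr_w\cH(\cE)$ again has basis $\Iso(\cA)$. Its structure constant is $c^B_{C,A}(\cE)$ if $w(B)=w(A)+w(C)$, and zero otherwise. We write $\gr_w\cH(\cE)=\cH(\cE')$ if the structure constants of the two algebras agree.

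\begin{definition}
Such a function $w$ is an \emph{$\cE$-valuation} if it is additive on direct sums. We then regard it as a homomorphism $K\to\Gamma$ with $w([\delta])\ge0$ for all $\delta\in\cE$. It \emph{induces} $\cE'$ if $\cE'=\{\delta\in\cE\mid w([\delta])=0\}$.
\end{definition}

For $\NN$-valued functions this is the notion of an $\cE'$-characteristic function in \cite{FG}.

\begin{lemma}[{cf.\ \cite[Proposition 4.2]{FG}}]\label{gr}
We have $\gr_w\cH(\cE)=\cH(\cE')$ if and only if $w$ is a valuation inducing $\cE'$.
\end{lemma}

\begin{proof}
By \eqref{allornothing}, the structure constants agree if and only if $\cE'$ consists exactly of the conflations of $\cE$ with $w(B)=w(A)+w(C)$. Since $\cE'$ contains the split conflations, this forces $w$ to be additive on direct sums.
\end{proof}

\section{Numerical exact structures and degenerations of Hall algebras}\label{S:general}

\subsection{General result}

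\begin{definition}
An exact structure $\cE'\le\cE$ is \emph{numerical} in $\cE$ if the following holds for all objects $A,B,C$: if one conflation $A\infl B\defl C$ of $\cE$ lies in $\cE'$, then all of them do.
\end{definition}

\begin{theorem}\label{criterion}
For exact structures $\cE'\le\cE$ the following are equivalent.
\begin{itemize}
\item[(i)] There is an $\cE$-valuation $w$, with values in an ordered group, such that $\gr_w\cH(\cE)=\cH(\cE')$.
\item[(ii)] Each constant $c^B_{C,A}(\cE')$ is either zero or equal to $c^B_{C,A}(\cE)$.
\item[(iii)] $\cE'$ is numerical in $\cE$.
\item[(iv)] For each $\delta\in\cE\setminus\cE'$, the image of $[\delta]$ in $K_0(\cE')$ is non-zero.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) follows from the description of $\gr_w$, and (ii) $\Leftrightarrow$ (iii) is \eqref{allornothing}.

(iii) $\Rightarrow$ (iv). Suppose first that $[\delta]=[\gamma]$ in $K$, where $\delta\colon A\infl B\defl C$ is in $\cE$ and $\gamma\colon A'\infl B'\defl C'$ is in $\cE'$. By the Krull--Schmidt property, $B\oplus A'\oplus C'\cong B'\oplus A\oplus C$. Adding split conflations, we get two conflations
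\[
\delta\oplus(A'\infl A'\oplus C'\defl C')\quad\text{and}\quad\gamma\oplus(A\infl A\oplus C\defl C)
\]
with the same terms. The second lies in $\cE'$. Hence so does the first, and so does its summand $\delta$.

Now suppose that $[\delta]$ vanishes in $K_0(\cE')$. Then $[\delta]=[\gamma_1]-[\gamma_2]$ with $\gamma_1,\gamma_2\in\cE'$. The previous paragraph gives $\delta\oplus\gamma_2\in\cE'$, so $\delta\in\cE'$.

(iv) $\Rightarrow$ (i). We use the classical extension of a partial order to a total one. Put $\Gamma=K_0(\cE')\otimes\QQ$. Call a subset of $\Gamma$ \emph{positive} if it is closed under addition and under multiplication by $\QQ_{>0}$, and does not contain $0$. The class $\cE\setminus\cE'$ is closed under direct sums. By (iv), the images of its classes in $K_0(\cE')$ are therefore not torsion, and their positive rational multiples form a positive subset of $\Gamma$. By Zorn's lemma this subset lies in a maximal positive subset $\cP$.

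If $x\ne0$ and $-x\notin\cP$, then $\cP\cup\QQ_{>0}x\cup(\cP+\QQ_{>0}x)$ is positive, so $x\in\cP$. Thus $\cP$ is the set of positive elements for a total order on $\Gamma$. The canonical map $K\to\Gamma$ is then a valuation inducing $\cE'$, and Lemma \ref{gr} applies.
\end{proof}

\begin{remark}
Take any multiplicative filtration whose terms are spanned by basis elements. Whatever the index set is, passing to the associated graded algebra either keeps a structure constant or replaces it by zero. By (ii), such filtrations reach no more exact structures than valuations do.
\end{remark}

Let $\cC^\cE=\{a[\delta]\mid a\in\QQ_{>0},\ \delta\in\cE\}\subseteq K\otimes\QQ$. This is a convex cone. A \emph{face} is a non-empty subcone $\Phi$ such that, for $x,y\in\cC^\cE$, we have $x+y\in\Phi$ if and only if $x,y\in\Phi$.

\begin{corollary}\label{faces}
Every $\cE$-valuation $w$ induces an exact structure $\cE_w\le\cE$. The map $\cE'\mapsto\cC^{\cE'}$ is a bijection from the numerical substructures of $\cE$ to the faces of $\cC^\cE$.
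\end{corollary}

\begin{proof}
Let $\Phi$ be a face. Since $\chi$ is additive, the objects $F\in\eff\cE$ with $\chi(F)\in\Phi$ form a Serre subcategory. By Theorem \ref{serre}, $\cE_\Phi=\{\delta\in\cE\mid[\delta]\in\Phi\}$ is an exact structure. It is numerical, and its cone is $\Phi$. For a valuation $w$, the set $\Phi=\cC^\cE\cap\Ker(w\otimes\QQ)$ is a face and $w$ induces $\cE_\Phi$. By Theorem \ref{criterion}, every numerical structure is of this form.
\end{proof}

The first assertion is \cite[Proposition 4.4]{FG} when $w$ is $\NN$-valued. The second should be compared with Saito's description of all Serre subcategories by faces of the Grothendieck monoid \cite{Sai}. The cone $\cC^\cE$ sees only the numerical ones.

\subsection{Relative structures}
For a class $\Sigma$ of objects, let $\cE_\Sigma\le\cE$ consist of the conflations $\delta$ with $\delta^\sharp(Z)=0$ for all $Z\in\Sigma$. These are the relative structures of Auslander and Solberg \cite{AS}. They are numerical by \eqref{hY}, and $\cE_\cA=\cE^{\add}$.

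The valuation used in \cite{FG} has the form $\sum_{Z\in\Sigma}h_Z$, and (H2) says that this sum is finite on each object. The next two propositions deal with the case where it is not.

\begin{proposition}\label{real}
If $\cA$ is countable, then every $\cE_\Sigma$ is induced by a valuation $\Iso(\cA)\to\RR_{\ge0}$.
\end{proposition}

\begin{proof}
Enumerate $\Iso(\cA)$ as $M_1,M_2,\dots$, and the isomorphism classes in $\Sigma$ as $Z_1,Z_2,\dots$. Choose $a_i>0$ with $a_ih_{Z_i}(M_j)\le2^{-i}$ for $j\le i$. Then $w=\sum_ia_ih_{Z_i}$ converges on every object. By \eqref{hY}, we have $w([\delta])=\sum_ia_i\dim\delta^\sharp(Z_i)$.
\end{proof}

\begin{proposition}\label{renormalize}
Let $\Sigma$ be a set of objects such that each defect $\delta^\sharp$, $\delta\in\cE$, vanishes on all but finitely many members of $\Sigma$. Then $\cE_\Sigma$ is induced by a $\QQ$-valued valuation. If $\cA$ and $\Sigma$ are countable, it is induced by a $\ZZ$-valued valuation.
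\end{proposition}

\begin{proof}
Let $h=(h_Z)_{Z\in\Sigma}\colon K\to\ZZ^\Sigma\subseteq\QQ^\Sigma$, and let $W\subseteq\QQ^\Sigma$ be spanned by $h(K)$ and the unit vectors $e_Z$. By \eqref{hY}, $h([\delta])$ is a finite non-negative combination of unit vectors, and it vanishes if and only if $\delta\in\cE_\Sigma$. So if $\varphi$ is a linear form on $W$ with $\varphi(e_Z)>0$ for all $Z$, then $\varphi\circ h$ is a valuation inducing $\cE_\Sigma$. Such a form exists because the $e_Z$ are linearly independent.

In the countable case we must also arrange that $\varphi(h(K))\subseteq\ZZ$. If $\Sigma$ is finite, take the sum of the coordinates. Otherwise identify $\Sigma$ with $\{1,2,\dots\}$, enumerate $\Iso(\cA)$ as $M_1,M_2,\dots$, and put
\[
W_n=\langle h(M_1),\dots,h(M_n)\rangle_\QQ,\qquad U_i=\langle e_1,\dots,e_{i-1}\rangle_\QQ .
\]
Let $n(i)$ be the largest $n\in\{0,\dots,i\}$ with $e_i\notin W_n+U_i$. It exists because $W_0=0$. If $e_i\in W_n+U_i$, then $W_n$ contains a vector whose last non-zero coordinate is the $i$th. Such vectors are linearly independent for different $i$, so for fixed $n$ this happens for at most $n$ values of $i$. Therefore $n(i)\to\infty$.

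The coordinate functions span the dual of any finite-dimensional subspace of $\QQ^\Sigma$. Hence there is a finite integral combination $u_i$ of coordinate functions that vanishes on $W_{n(i)}+U_i$ and satisfies $u_i(e_i)>0$. Choose integers $m_1,m_2,\dots$ successively so that $\sum_{j\le i}m_ju_j(e_i)>0$ for all $i$, and put $\varphi=\sum_jm_ju_j$. Since $n(j)\to\infty$, the value $\varphi(h(M_n))$ is a finite sum of integers. Since $u_j(e_i)=0$ for $j>i$, we have $\varphi(e_i)>0$.
\end{proof}

\subsection{Admissible case}

\begin{theorem}\label{integral}
If $\cE$ is admissible, then every $\cE'\le\cE$ is induced by a $\QQ$-valued valuation. If $\cA$ is countable, the following are equivalent.
\begin{itemize}
\item[(i)] $\cE$ is admissible.
\item[(ii)] Every $\cE'\le\cE$ is induced by a $\ZZ$-valued valuation.
\item[(iii)] $\cE^{\add}$ is induced by a $\ZZ$-valued valuation.
\end{itemize}
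\end{theorem}

\begin{proof}
Let $\cE$ be admissible. By Theorem \ref{serre}(i), a simple object of $\eff\cE$ is simple in $\Mod\cA$. It is therefore of the form $S_Z=\Hom(-,Z)/\rad(-,Z)$ with $Z$ indecomposable, and $Z$ is the only indecomposable on which it is non-zero. Let $\Sigma$ be a set of representatives of those $Z$ for which $S_Z$ lies in $\eff\cE$ but not in $\eff\cE'$.

A defect $F\in\eff\cE$ has finite length, so it is non-zero on only finitely many members of $\Sigma$. It lies in $\eff\cE'$ if and only if all its composition factors do, that is, if and only if it vanishes on $\Sigma$. Thus $\cE'=\cE_\Sigma$, and Proposition \ref{renormalize} gives the first assertion and (i) $\Rightarrow$ (ii).

The implication (ii) $\Rightarrow$ (iii) is trivial. If $w$ is as in (iii), then $w\circ\chi$ is an additive function on $\eff\cE$ whose value on each non-zero object is a positive integer. It bounds the length, which gives (i).
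\end{proof}

\section{Module categories}\label{S:modules}

In this section $\Lambda$ is a finite-dimensional $k$-algebra and $\cA=\fmod\Lambda$ is the category of finite-dimensional left modules. Valuations and numerical structures are taken with respect to the abelian structure $\cE^{\max}$.

\subsection{Integral valuations and endofinite modules}
A module is \emph{endofinite} if it has finite length over its endomorphism ring. Finite direct sums of endofinite modules are endofinite. For an endofinite right module $G$, let $w_G(X)$ be the length of $G\otimes_\Lambda X$ over $\End G$. A \emph{character} is a function $w\colon\Iso(\cA)\to\NN$ that is additive on direct sums and satisfies $w(Z)\le w(Y)\le w(X)+w(Z)$ for every exact sequence $X\to Y\to Z\to0$. Crawley-Boevey \cite[\S5]{CB} proved that every character is a finite sum of functions $w_G$ with $G$ indecomposable and endofinite.

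\begin{proposition}\label{endofinite}
For an exact structure $\cE'$ on $\fmod\Lambda$ the following are equivalent.
\begin{itemize}
\item[(i)] $\cE'$ is induced by an $\NN$-valued valuation.
\item[(ii)] $\cE'$ is induced by a $\ZZ$-valued valuation.
\item[(iii)] There is an endofinite right module $G$ such that $\cE'$ consists of the short exact sequences that stay exact under $G\otimes_\Lambda-$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\delta\colon A\infl B\defl C$, the number $w_G([\delta])$ is the length of the kernel of $G\otimes A\to G\otimes B$. This proves (iii) $\Rightarrow$ (i), and (i) $\Rightarrow$ (ii) is trivial.

Let $w$ be as in (ii). Choose an integer $n$ with $n\ge w(I_S/S)-w(I_S)$ for each simple module $S$, where $I_S$ is its injective envelope. If $S\subseteq Y$, then extending $S\to I_S$ to $Y$ gives a conflation $Y\infl Y/S\oplus I_S\defl I_S/S$. Hence $w(Y/S)\le w(Y)+n$. So the valuation $w'=w+n\cdot\operatorname{length}$, which also induces $\cE'$, does not increase when we pass to a quotient module. In particular $w'\ge0$, and $w'$ is a character. Write $w'=\sum_iw_{G_i}$ and take $G=\bigoplus_iG_i$.
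\end{proof}

The exact structures attached to indecomposable endofinite modules are studied from another point of view in \cite[Theorem C]{Sch}.

\subsection{Finitely presented functors}
Let $\cF$ be the category of finitely presented covariant $k$-linear functors from $\fmod\Lambda$ to vector spaces. It is abelian. Each $F\in\cF$ has a resolution
\[
0\to\Hom(C,-)\to\Hom(B,-)\to\Hom(A,-)\to F\to0
\]
coming from an exact sequence $A\to B\to C\to0$, so $\chi$ is defined on $\cF$. The functor $F$ vanishes on the injective modules if and only if $A\to B$ is injective, and then $F$ is a covariant defect. For $X$ indecomposable, the simple functor $S^X=\Hom(X,-)/\rad(X,-)$ lies in $\cF$, because left almost split morphisms exist \cite[Chapter V]{ARS}. It vanishes on all other indecomposables.

The presentation of $F$ defines $F(N)$ for every $\Lambda$-module $N$, of any dimension. Since $F(N)$ is the colimit of the values of $F$ on the finite-dimensional submodules of $N$, the functor $F\mapsto F(N)$ is exact. Let $\cF_N$ be the Serre quotient of $\cF$ by its kernel. Evaluation at $N$ is an exact faithful functor on $\cF_N$; we write it as $t\mapsto t_N$ on morphisms. By the calculus of fractions, each endomorphism of $T$ in $\cF_N$ has the form $ba^{-1}$, where $a,b\colon T'\to T$ are morphisms in $\cF$ and $a_N$ is bijective.

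Finally, let $\cE^N$ be the class of short exact sequences $\delta$ in $\fmod\Lambda$ with $\delta_\sharp(N)=0$. These are the sequences on which $\Hom(-,N)$ is exact. They form an exact structure by Theorem \ref{serre}.

\begin{lemma}\label{filtration}
Let $\cX$ be a finite set of pairwise non-isomorphic indecomposables. Every $F\in\cF$ has a finite filtration in $\cF$ such that each factor either is some $S^X$ with $X\in\cX$, or vanishes on $\cX$. The number of factors $S^X$ depends only on $\chi(F)$.
\end{lemma}

\begin{proof}
We use induction on $\sum_{X\in\cX}\dim F(X)$. If $F(X)\ne0$, let $F'$ be the image of a non-zero morphism $\Hom(X,-)\to F$. Every proper subfunctor of $\Hom(X,-)$ lies in $\rad(X,-)$, so there is an epimorphism $F'\to S^X$. Apply the induction hypothesis to its kernel and to $F/F'$. The number of factors $S^X$ is $\dim F(X)/\dim S^X(X)$.
\end{proof}

The next lemma is the source of all our non-numerical structures.

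\begin{lemma}\label{cohopf}
Suppose that $\cE^N$ is numerical. If $t$ is an endomorphism in $\cF_N$ and $t_N$ is injective, then $t_N$ is surjective.
\end{lemma}

\begin{proof}
Write $t=ba^{-1}$ with $a,b\colon T'\to T$ as above, and put
\[
F_1=\Ker b\oplus\Coker a,\qquad F_2=\Ker a\oplus\Coker b .
\]
For both $a$ and $b$, the difference $\chi(\Ker)-\chi(\Coker)$ equals $\chi(T')-\chi(T)$. Hence $\chi(F_1)=\chi(F_2)$. By assumption $F_1(N)=0$, and it suffices to show that $F_2(N)=0$.

Apply Lemma \ref{filtration} to $F_1$ and $F_2$, with $\cX$ the set of indecomposable injectives. The two filtrations have the same factors $S^X$, $X\in\cX$, with the same multiplicities. The direct sum of the remaining factors of $F_i$ vanishes on injectives, so it is the covariant defect of a short exact sequence $\delta_i$. By additivity of $\chi$ we have $[\delta_1]=[\delta_2]$.

All factors of $F_1$ vanish on $N$. So the factors $S^X$ of $F_2$ vanish on $N$, and $\delta_1\in\cE^N$. By Theorem \ref{criterion}(iv), $\delta_2\in\cE^N$ too. Thus all factors of $F_2$ vanish on $N$.
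\end{proof}

\subsection{Families of modules}

\begin{proposition}\label{family}
Suppose that $\cE^N$ is numerical for every $\Lambda$-module $N$. Let $R$ be a finitely generated commutative $k$-algebra that is a domain, and let $M$ be a $\Lambda\otimes R$-module that is free of finite rank over $R$. Then there are $X\in\fmod\Lambda$ and $0\ne f\in R$ such that the $\Lambda$-module $M/\mathfrak mM$ lies in $\add X$ for all maximal ideals $\mathfrak m$ of $R$ with $f\notin\mathfrak m$.
\end{proposition}

\begin{proof}
Let $L$ be the field of fractions of $R$, and regard $V=M\otimes_RL$ as a $\Lambda$-module. For $F\in\cF$, the $R$-module $F(M)$ is finitely generated, and its formation commutes with localization. In particular, $F(V)=F(M)\otimes_RL$ has finite dimension over $L$. Evaluation at $V$ is exact and faithful on $\cF_V$, so $\cF_V$ is a length category. Let $T$ be a simple object of $\cF_V$ and let $D$ be its endomorphism ring, a division algebra over $k$.

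\smallskip
\emph{Step 1: $D$ is algebraic over $k$.} Let $t=ba^{-1}\in D$, with $a_V$ bijective. Choose $0\ne g\in R$ such that, for $N=M_g$, the map $a_N$ is bijective and $T(N)$ is free over $R_g$. Then $0\ne T(N)\subseteq T(V)$. The fraction $ba^{-1}$ also defines an endomorphism $\tilde t$ of $T$ in $\cF_N$, and $\tilde t_N$ is the restriction of $t_V$ to $T(N)$. It is $R_g$-linear.

Let $\mathfrak n$ be a maximal ideal of $R_g$. Its residue field is finite, so $T(N)/\mathfrak nT(N)$ is finite and non-zero. Hence there is a non-zero polynomial $p\in k[x]$ such that $p(\tilde t)_N$ has image in $\mathfrak nT(N)$. This map is not surjective, so by Lemma \ref{cohopf} it is not injective. Then $p(t)_V$ is not injective. Thus $p(t)$ is not invertible in $D$, and $p(t)=0$.

\smallskip
\emph{Step 2: $D$ is finite.} The algebraic closure $k'$ of $k$ in the finitely generated field $L$ is finite. Put $m=[k':k]\dim_LT(V)$. Let $t\in D$. The eigenvalues of $t_V$ are roots of the minimal polynomial of $t$ over $k$, which is irreducible. So the characteristic polynomial of $t_V$ has coefficients in $k'$, and the minimal polynomial of $t$ has degree at most $m$. Therefore $t^{q^{m!}}=t$ for all $t\in D$. By Jacobson's theorem \cite{Jac}, a ring satisfying such an identity is commutative. So $D$ is a field with at most $q^{m!}$ elements.

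\smallskip
\emph{Step 3: there is $X\in\fmod\Lambda$ such that $F(X)=0$ if and only if $F(V)=0$.} This is the usual passage from simple functors to endofinite modules, cf.\ \cite{CB}. The length category $\cF_V$ is the subcategory of objects of finite length in a Grothendieck category \cite[Chapitre II]{Gab}. There each simple object $T$ of $\cF_V$ has an injective envelope $E(T)$. Put
\[
\Psi(F)=\bigoplus_T\Hom_k\bigl(\Hom(F,E(T)),k\bigr),
\]
where $T$ runs through the isomorphism classes of simple objects. This is an exact covariant $k$-linear functor on $\cF_V$, and hence on $\cF$. Its value on a simple object $T$ is the dual of $\End T$, which is non-zero, and finite by Step 2. So $\Psi(F)$ is always finite-dimensional, and it vanishes if and only if $F(V)=0$.

The contravariant functor $Y\mapsto\Psi(\Hom(Y,-))$ on $\fmod\Lambda$ sends cokernels to kernels. It is therefore isomorphic to $\Hom(-,X)$, where $X=\Psi(\Hom(\Lambda,-))\in\fmod\Lambda$. Applying $\Psi$ to a presentation of $F$ gives $\Psi(F)\cong F(X)$.

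\smallskip
\emph{Step 4: specialization.} Apply Lemma \ref{filtration} to $\Hom(\Lambda,-)$ and the indecomposable summands of $X$. Let $F$ be the direct sum of the factors that vanish on $X$. If $Y\in\fmod\Lambda$ is indecomposable and not in $\add X$, then $\dim F(Y)=\dim Y\ne0$. So any finite-dimensional module on which $F$ vanishes lies in $\add X$. By Step 3 we have $F(V)=0$.

Let $Y\in\fmod\Lambda$ have a presentation $\Lambda^s\to\Lambda^r\to Y\to0$. For a commutative $R$-algebra $R'$, the space $\Hom(Y,M\otimes_RR')$ is the kernel of $(M^r\to M^s)\otimes_RR'$. After we invert a non-zero element of $R$, the cokernel of $M^r\to M^s$ becomes free, and then the formation of this kernel commutes with base change. Do this for the two modules in a presentation of $F$, and also invert a non-zero element annihilating the torsion module $F(M)$. We obtain $f\ne0$ such that
\[
F(M/\mathfrak mM)\cong F(M)_f\otimes_{R_f}R/\mathfrak m=0\qquad\text{whenever }f\notin\mathfrak m .
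\]
As $R/\mathfrak m$ is finite, $M/\mathfrak mM$ is a finite-dimensional $\Lambda$-module. Hence it lies in $\add X$.
\end{proof}

\subsection{Representation type}
We use the second Brauer--Thrall theorem in the following form: a representation-infinite finite-dimensional algebra over an algebraically closed field has infinitely many isomorphism classes of modules of some fixed dimension \cite{Bau,Bon}. See \cite{Bon2} for a stronger statement and for its history.

\begin{theorem}\label{dichotomy}
The following are equivalent.
\begin{itemize}
\item[(i)] $\Lambda$ is representation-finite.
\item[(ii)] Every exact structure on $\fmod\Lambda$ is induced by an $\NN$-valued valuation.
\item[(iii)] The split structure is induced by a $\ZZ$-valued valuation.
\item[(iv)] Every exact structure on $\fmod\Lambda$ is induced by a valuation with values in an ordered group.
\end{itemize}
\end{theorem}

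\begin{proof}
The implication (i) $\Rightarrow$ (ii) is \cite[Corollary 4.8]{FG}, and (ii) $\Rightarrow$ (iii) is trivial. Since $\fmod\Lambda$ is countable, Theorem \ref{integral} gives (iii) $\Rightarrow$ (iv).

Assume (iv). Then all $\cE^N$ are numerical by Theorem \ref{criterion}. Fix $d$, and consider the affine $k$-scheme of $d$-dimensional representations of $\Lambda$. It is of finite type and carries a universal family. The fibre at a closed point $z$ is a $\Lambda\otimes k(z)$-module $M_z$. By Proposition \ref{family}, each integral closed subscheme has a dense open subset over which the $M_z$, viewed as $\Lambda$-modules, lie in the additive closure of one module. By noetherian induction there is $X\in\fmod\Lambda$ with $M_z\in\add X$ for all closed points $z$.

Let $\bar k$ be an algebraic closure of $k$. Every $d$-dimensional $\Lambda\otimes\bar k$-module is isomorphic to $M_z\otimes_{k(z)}\bar k$ for some closed point $z$ and some embedding $k(z)\to\bar k$. As $k(z)/k$ is separable, this is a direct summand of $M_z\otimes_k\bar k$. So it lies in $\add(X\otimes\bar k)$. Thus $\Lambda\otimes\bar k$ has finitely many isomorphism classes of modules in each dimension, and it is representation-finite by the second Brauer--Thrall theorem.

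Finally, let $Y,Y'$ be non-isomorphic indecomposable $\Lambda$-modules. The morphisms between them lie in a nilpotent ideal of $\End(Y\oplus Y')$, and this remains true after tensoring with $\bar k$. So $Y\otimes\bar k$ and $Y'\otimes\bar k$ have no common non-zero summand. It follows that $\Lambda$ is representation-finite.
\end{proof}

\section{Orbit closures and degenerations of Hall algebras}\label{S:orbits}

Suppose that each class in $K_0(\cE)$ is represented by only finitely many isomorphism classes of objects. This holds for all exact structures on $\fmod\Lambda$. Let $H=\bigoplus_{d\in K_0(\cE)}H_d$ be the complex vector space with basis $\Iso(\cA)$. The group $\prod_d\mathrm{GL}(H_d)$ acts on the graded multiplications on $H$.

\begin{definition}
For $\cE'\le\cE$, we call $\cH(\cE')$ a \emph{graded degeneration} of $\cH(\cE)$ if every polynomial in the structure constants that vanishes on the orbit of $\cH(\cE)$ also vanishes at $\cH(\cE')$.
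\end{definition}

Suppose that $\cH(\cE')$ is isomorphic, as a $K_0(\cE)$-graded algebra, to the associated graded algebra of an exhaustive separated $\ZZ$-filtration of $\cH(\cE)$ by graded subspaces. Then it is a graded degeneration: choose a homogeneous basis adapted to the filtration and rescale it by powers of a parameter. The filtration need not be related to the basis of objects.

\subsection{The Kronecker quiver}\label{S:kronecker}
A representation $Y$ of the Kronecker quiver is a pair of maps $\alpha,\beta\colon Y_1\to Y_2$. Let $S_1,S_2$ be the simple representations. Let $P$ be the indecomposable projective of dimension vector $(1,2)$, and $I$ the indecomposable injective of dimension vector $(2,1)$. The indecomposables of dimension vector $(1,1)$ are the $R_x$ with $x\in k\cup\{\infty\}$. Here $(\alpha,\beta)=(1,x)$ for $x\in k$, and $(\alpha,\beta)=(0,1)$ for $x=\infty$. The spaces $\Ext^1(R_x,S_2)$ and $\Ext^1(S_1,R_x)$ are one-dimensional, spanned by
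\[
\pi_x\colon S_2\infl P\defl R_x,\qquad \iota_x\colon R_x\infl I\defl S_1 .
\]

Let $N$ be the adic representation, given by $N_1=N_2=k[[t]]$ and $(\alpha,\beta)=(1,t)$. The map $N_1=\Hom(P,N)\to\Hom(S_2,N)=N_2$ induced by $\pi_x$ is, up to a non-zero scalar, multiplication by $t-x$ if $x\in k$ and the identity if $x=\infty$. It is always injective, so $\Hom(R_x,N)=0$. It is surjective if and only if $x\ne0$. Therefore
\begin{equation}\label{adic}
\iota_x\in\cE^N\ \text{ for all }x,\qquad \pi_x\in\cE^N\iff x\ne0 .
\end{equation}
The relation $[\pi_0]+[\iota_\infty]=[\pi_\infty]+[\iota_0]$ shows that $\cE^N$ is not numerical. A stronger statement holds.

\begin{theorem}\label{kronecker}
The algebra $\cH(\cE^N)$ is not a graded degeneration of $\cH(\cE^{\max})$.
\end{theorem}

\begin{proof}
For a graded multiplication on $H$, consider the linear map
\[
\partial\colon H_{(1,1)}\to H_{(2,1)}\oplus H_{(1,2)},\qquad
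z\mapsto\bigl([S_1]\,z-q\,z\,[S_1],\ \ z\,[S_2]-q\,[S_2]\,z\bigr).
\]
The components $H_{(1,0)}$ and $H_{(0,1)}$ are spanned by $[S_1]$ and $[S_2]$. So a graded change of basis composes $\partial$ with invertible maps on both sides, and the rank of $\partial$ is constant on orbits. Its matrix entries are linear in the structure constants. It thus suffices to show that the rank is at most $2$ for $\cE^{\max}$ and at least $3$ for $\cE^N$: a suitable $3\times3$ minor then separates the two.

The space $H_{(1,1)}$ has the basis formed by $[S_1\oplus S_2]$ and the $[R_x]$. We have $\Hom(S_1,R_x)=0=\Hom(R_x,S_2)$, while $\Hom(R_x,S_1)$ and $\Hom(S_2,R_x)$ are one-dimensional. Also, $S_1$ is injective and $S_2$ is projective. Hence in $\cH(\cE^{\max})$
\begin{align*}
[S_1]\diamond[R_x]&=[S_1\oplus R_x]+(q-1)[I],&[R_x]\diamond[S_1]&=q^{-1}[S_1\oplus R_x],\\
[R_x]\diamond[S_2]&=[S_2\oplus R_x]+(q-1)[P],&[S_2]\diamond[R_x]&=q^{-1}[S_2\oplus R_x].
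\end{align*}
So $\partial[R_x]=(q-1)([I],[P])$ does not depend on $x$, and the rank is at most $2$.

By \eqref{adic}, the same formulas hold in $\cH(\cE^N)$, except that $[R_0]\diamond[S_2]=[S_2\oplus R_0]$. There we get
\[
\partial[R_0]=(q-1)([I],0),\qquad\partial[R_\infty]=(q-1)([I],[P]).
\]
Moreover, $[S_1\oplus S_2\oplus S_2]$ occurs in the second component of $\partial[S_1\oplus S_2]$ with coefficient $q^{-1}-1\ne0$. These three vectors are linearly independent.
\end{proof}

\begin{remark}
Twisting by a bicharacter of the grading group commutes with graded changes of basis. So Theorem \ref{kronecker} also holds when both algebras are twisted by the square root of the Euler form of $\cE^{\max}$, as in \cite[Section 4.4]{FG}.
\end{remark}

\subsection{Acyclic quivers}

\begin{corollary}\label{quivers}
A finite connected acyclic quiver $Q$ is Dynkin if and only if $\cH(\cE')$ is a graded degeneration of $\cH(\cE)$ for all exact structures $\cE'\le\cE$ on $\rep Q$.
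\end{corollary}

\begin{proof}
The Dynkin case follows from \cite[Corollary 4.8]{FG}. Otherwise $Q$ has a Euclidean subquiver $Q'$, not necessarily full. Let $J$ be the kernel of $kQ\to kQ'$. We use a classical embedding of Kronecker representations, cf.\ \cite{R2}.

Let $\eta$ be the minimal positive imaginary root of $Q'$. Choose a vertex $e$ with $\eta_e=1$ that is a source or a sink of $Q'$. In type $\widetilde A$ any source will do, and in the other types any vertex with $\eta_e=1$ is a leaf. Deleting $e$ from $Q'$ gives a Dynkin quiver $Q''$. It has an indecomposable representation $X$ of dimension vector $\eta|_{Q''}$, and $\End X=k$. Form the direct sum $\bigoplus X_j$ over the arrows of $Q'$ at $e$, where $j$ is the other end of the arrow. It has dimension $2\eta_e=2$, and we identify it with $k^2$.

For a Kronecker representation $Y$, define a representation $\Theta Y$ of $Q'$, and hence of $Q$, as follows. If $e$ is a source, put $Y_1$ at $e$ and $X\otimes Y_2$ on $Q''$, and let the arrows at $e$ act by $(\alpha,\beta)\colon Y_1\to k^2\otimes Y_2$. If $e$ is a sink, put $Y_2$ at $e$ and $X\otimes Y_1$ on $Q''$, and use $(\alpha,\beta)\colon k^2\otimes Y_1\to Y_2$. The functor $\Theta$ is exact and fully faithful, also on infinite-dimensional representations. The images of the finite-dimensional ones form the subcategory
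\[
\cB=\{Z\in\rep Q\mid JZ=0,\ Z|_{Q''}\in\add X\}.
\]

Consider the function
\[
v(Z)=\dim Z/JZ+\sum_T\dim\Hom(T,Z|_{Q''}),
\]
where $T$ runs through the indecomposable representations of $Q''$. Each summand is the dimension of a right or left exact functor, hence an $\cE^{\max}$-valuation. Let $\cE$ be the exact structure induced by $v$. Every short exact sequence with terms in $\cB$ lies in $\cE$, because $v(\Theta Y)$ is linear in the dimension vector of $Y$.

Each summand of $v$ is additive on $\cE$. So the class of $Z$ in $K_0(\cE)$ determines the dimension vector of $Z$, the number $\dim Z/JZ$, and all the numbers $\dim\Hom(T,Z|_{Q''})$. By a theorem of Auslander \cite{Aus}, the latter determine $Z|_{Q''}$. It follows that the objects having the class of $\Theta Y$ are exactly the $\Theta Y'$ where $Y'$ has the dimension vector of $Y$. In particular, $\cB$ is closed under extensions in $\cE$.

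Thus $\Theta$ identifies the Hall algebra of the Kronecker quiver with a sum of homogeneous components of $\cH(\cE)$, one for each dimension vector. Put $\cE'=\cE\cap\cE^{\Theta N}$. Since $\Theta$ is fully faithful, it identifies $\cH(\cE^N)$ with the sum of the same components of $\cH(\cE')$. The rank computation in the proof of Theorem \ref{kronecker} now applies to the pair $\cE'\le\cE$.
\end{proof}

\section{Examples}\label{S:examples}

\begin{example}\label{classical}
Let $\cA$ be the abelian category of finite-dimensional nilpotent $k[t]$-modules, whose Hall algebra is the classical one. Put $J_n=k[t]/(t^n)$. If the terms of a conflation are annihilated by $t^m$, then its contravariant defect vanishes on $J_n$ for $n\ge m$. So $\cA$ is admissible, and the simple defects are those of the almost split sequences $J_n\infl J_{n-1}\oplus J_{n+1}\defl J_n$.

An additive function $w$ is therefore a valuation inducing $\cE^{\add}$ if and only if the sequence $w(J_n)$, $n\ge0$, is strictly concave. One may take $w(J_n)=-n^2$ or $w(J_n)=1-2^{-n}$. A strictly concave sequence of integers tends to $-\infty$, so no $\NN$-valued valuation induces $\cE^{\add}$.
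\end{example}

\begin{example}
Let $\Lambda$ be representation-infinite. By Proposition \ref{real} and Theorem \ref{dichotomy}, the split structure on $\fmod\Lambda$ is induced by a real valuation but not by an integral one.
\end{example}

\begin{example}\label{lex}
Real values do not suffice in Theorem \ref{criterion}. We keep the notation of Section \ref{S:kronecker}. For a Kronecker representation $Y$, let $C(Y)$ be the cokernel of
\[
\beta-t\alpha\colon Y_1\otimes k[[t]]\to Y_2\otimes k[[t]] .
\]
Let $\rho(Y)$ be its rank and $\lambda(Y)$ the length of its torsion submodule. The functor $C/t^nC$ is right exact, so its dimension is a valuation. For each $Y$ this dimension equals $n\rho(Y)+\lambda(Y)$ when $n$ is large. Hence $w=(\rho,\lambda)$ is a valuation with values in the lexicographically ordered group $\ZZ^2$.

Let $R_0[n]$ be given by $Y_1=Y_2=k[t]/(t^n)$ and $(\alpha,\beta)=(1,t)$. Then
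\[
w(S_2)=w(P)=(1,0),\qquad w(R_\infty)=(0,0),\qquad w(R_0[n])=(0,n).
\]
So $\cE_w$ contains $\pi_\infty$ and the conflations $R_0[n-1]\infl R_0[n]\defl R_0$, but not $\pi_0$. A real valuation $v$ inducing $\cE_w$ would thus satisfy $v(R_0)>v(R_\infty)$ and $v(R_0[n])=nv(R_0)$.

For $0\le i<n$, consider the subrepresentation of $R_0[n]$ spanned by $1,\dots,t^{i-1}$ at the first vertex and by $1,\dots,t^i$ at the second. These form a filtration of $R_0[n]$ with factors $S_2$, then $n-1$ copies of $R_\infty$, then $S_1$. Hence
\[
nv(R_0)\le v(S_1)+v(S_2)+(n-1)v(R_\infty)\qquad\text{for all }n\ge1,
\]
which contradicts $v(R_0)>v(R_\infty)$.
\end{example}

Together with Section \ref{S:kronecker}, these examples show that values in $\NN$, in $\ZZ$, in $\RR$ and in arbitrary ordered groups give four strictly increasing classes of pairs $\cE'\le\cE$, and that the largest class does not contain all pairs.

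\section{Remarks on open questions}\label{S:remarks}

Theorem \ref{criterion} settles the existence of degenerations compatible with the basis of objects. We have no such criterion for graded degenerations. In particular, we do not know whether a non-numerical structure can give a graded degeneration, nor whether Theorem \ref{kronecker} has an analogue for every representation-infinite algebra.

Proposition \ref{endofinite} describes the structures induced by $\NN$-valued valuations when $\cE$ is the abelian structure of a module category. We do not have a comparable description for a general exact category.

\end{document}
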